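\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Dynamic Planar Point Location in External Memory\\ with Optimal Query Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic linear-space structure for dynamic planar point location (vertical ray shooting among $n$ non-crossing segments) that answers queries in the optimal $O(\log_B n)$ I/Os, where $B$ is the block size. If $B\ge\log^8 n$, an update takes $O(\log^8 n/B^{1-\eps})$ amortized I/Os for any constant $\eps>0$. This yields $O(\log_B n)$ I/Os per update throughout that range, and $O(1/B^{1-\eps})$ when $B\ge\log^{16/\eps}n$. The best previous query bound for such blocks was $O(\log_B n(\log\log_B n)^3)$, and sublogarithmic updates were known only together with $O(\log_B^2 n)$ queries. For smaller blocks we obtain the same optimal query bound with polylogarithmic updates.
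\end{abstract}

\section{Introduction}
\label{sec:intro}
A point location structure stores a planar subdivision and tells which face contains a query point. When edges are inserted and deleted, the core of the problem is \emph{vertical ray shooting}: maintain $n$ non-crossing segments so that the first segment above a query point can be found quickly. All bounds in this paper refer to this problem. Passing from the reported edge to the name of its face is a separate task; see~\cite{AV04}.

In internal memory, a long line of work~\cite{CJ92,BJM94,ABG06,CN15} led to the linear-space structure of Nekrich~\cite{N21}, in which queries and updates take $O(\log n)$ time.

In the external memory model~\cite{AV88}, data moves between a disk and a memory of $M$ words in blocks of $B$ words, and we count these transfers (I/Os). The benchmark is one-dimensional searching. A B-tree spends $O(\log_B n)$ I/Os on each operation, and buffering reduces the update cost to $O(\log_B n/B^{1-\eps})$~\cite{BF03}. For static point location the query bound $O(\log_B n)$ is attained in linear space~\cite{ADT03}. The first dynamic structures~\cite{AABV99,AV04,ABR12} needed $O(\log_B^2 n)$ I/Os per query. Munro and Nekrich~\cite{MN19} reduced this to $O(\log_B n(\log\log_B n)^3)$, with updates in $O(\log_B n(\log\log_B n)^2)$ I/Os. Their construction is for $B>\log^8 n$; for smaller blocks they run an internal-memory structure. Iacono, Karsin and Koumoutsos~\cite{IKK19} matched the buffered update bound, but with queries in $O(\log_B^2 n)$ I/Os. See Table~\ref{tab:results}.

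\begin{table}[t]
\centering
\small
\begin{tabular}{|l|l|l|l|}\hline
Reference & Query Cost & Update Cost & Restriction\\ \hline
Agarwal et al.~\cite{AABV99} & $\log_B^2 n$ & $\log_B^2 n$ & monotone\\
Arge and Vahrenhold~\cite{AV04} & $\log_B^2 n$ & $\log_B^2 n$ & \\
Arge et al.~\cite{ABR12} & $\log_B^2 n$ & $\log_B n$ & \\
Munro and Nekrich~\cite{MN19} & $\log_B n(\log\log_B n)^3$ & $\log_B n(\log\log_B n)^2$ & \\
Iacono et al.~\cite{IKK19} & $\log_B^2 n$ & $\log_B n/B^{1-\eps}$ & \\
Nekrich~\cite{N21} & $\log n$ & $\log n$ & \\ \hline
Theorem~\ref{thm:main} & $\log_B n$ & $\log_B n$ & $B\ge\log^8 n$\\
Theorem~\ref{thm:main} & $\log_B n$ & $1/B^{1-\eps}$ & $B\ge\log^{16/\eps} n$\\
Theorem~\ref{thm:small} & $\log_B n$ & $\log^{O(1)} n$ & $B<\log^8 n$\\ \hline
\end{tabular}
\caption{Dynamic vertical ray shooting in $O(n)$ words of space. Update costs are amortized. The structure of~\cite{N21} is designed for internal memory.}
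\label{tab:results}
\end{table}

We show that optimal queries and buffered updates can be achieved together. For $B\ge\log^8 n$ our structure uses linear space, answers queries in $O(\log_B n)$ I/Os in the worst case, and supports updates in $O(\log^8 n/B^{1-\eps})$ amortized I/Os. This removes all double-logarithmic factors from the theorem of Munro and Nekrich in the whole range for which their construction is designed. For $B\ge\log^{16/\eps}n$ it also improves the query bound of~\cite{IKK19} to the optimum without slowing down updates.

Both bounds are essentially tight for comparison-based structures, because ray shooting contains the dictionary problem. Brodal and Fagerberg~\cite{BF03} proved that if $n\ge M^2$ insertions take $\delta n/B$ I/Os, where $\delta=O(B/\log^3 n)$, then some query takes $\Omega(\log(n/M)/\log(\delta\log^2 n))$ I/Os. So when $B$ grows faster than every power of $\log n$, the exponent $1-\eps$ cannot be replaced by $1-o(1)$.

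For $B<\log^8 n$ we obtain optimal queries, but only with polylogarithmic updates. In this range the bound of~\cite{N21} is $O(\log_B n\log\log_B n)$ for both operations. We do not settle whether $O(\log_B n)$ is possible for both when $\omega(1)\le B<\log^8 n$.

\section{Overview}
\label{sec:overview}
\subsection{Overall Structure}
A word has $\Omega(\log n)$ bits, a segment occupies $O(1)$ words, and $M\ge cB$ for a sufficiently large constant $c$. Each segment receives a serial number when it is inserted, and a deletion specifies the segment together with this number.\footnote{If only the endpoints are supplied, a B-tree finds the number at an additional cost of $O(\log_B n)$ I/Os per update. The convention therefore matters only for the sublogarithmic update bounds.} As usual, vertical segments are ignored and ties are removed by symbolic perturbation. Thus segments present at the same time are disjoint, endpoints have distinct abscissae, and a query point lies on no segment or slab boundary.

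Most of the paper describes a \emph{basic structure} that uses superlinear space. It starts with the empty set and handles up to $N$ updates. Let $\lambda=\lceil\log N\rceil$. The structure has integer parameters $b\ge1$ and $r\ge2$ with
\[ rb\lambda^3=O(B). \]
A segment is \emph{live} if it is in the set. An update \emph{toggles} a segment: it deletes the segment if it is live, and inserts it otherwise. The caller need not know which case occurs, but guarantees that live segments are always disjoint. An update carries its time and possibly a one-word label; an inserted segment keeps that label. A query reports the $k=b\lambda^2$ lowest live segments above a point $q$, or all of them if there are fewer.

The base tree $\cT$ is a binary segment tree. Each node $u$ has a vertical slab, the slab of the root is the plane, and the slab of an internal node is divided between its children by a vertical \emph{wall}. A segment \emph{spans} $u$ if it crosses both boundaries of the slab. It \emph{concerns} $u$ if it meets the slab and does not span the parent of $u$; every segment concerns the root. It \emph{belongs} to $u$ if it concerns $u$ and spans $u$. A segment concerns $O(1)$ nodes on each level.

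\subsection{Our Approach}
We cut every slab into \emph{bands} along some segments that span it. Each band meets few segments that belong to its node, and only $O(1)$ bands of the parent. This is fractional cascading~\cite{CG86} in the downward form used in~\cite{BJM94,ABG06,CN15}. A query walks from the root to a leaf, each time searching among the bands of the child that meet its current band. The resulting search graph has polynomially many paths. If a node is weighted by the number of paths leaving it, then one I/O can divide the weight by $B^{\Omega(1)}$. This is in essence the weighted telescoping search of Munro and Nekrich~\cite{MN19}.

The difficulty is that such weights are not local. Changing one band changes the weights of all bands from which it can be reached, and their number may grow exponentially with the distance in $\cT$. There is also a general obstacle. Afshani~\cite{A21} proved that on a pointer machine with polylogarithmic updates, dynamic fractional cascading along paths of length $O(\log n)$ needs $\Omega(\log n\sqrt{\log\log n})$ query time.

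We avoid both problems by letting the search graph become outdated. A band points to immutable \emph{snapshots} of the bands below it. These may be wrong far from the band, so a query does not locate $q$ in every list. They are still correct near $q$, once a few buffered updates are taken into account. Since a snapshot never changes, neither does its weight. Keeping many versions alive could create too many paths. We prevent this by allowing only $O(\log N)$ different creation times among the snapshots in use; the number of paths then remains polynomial.

The other tools are standard: buffers~\cite{A03,BF03}, path copying~\cite{ST86}, the schedule of the logarithmic method~\cite{BS80}, and partial rebuilding~\cite{O83}. Section~\ref{sec:bands} shows how bands are maintained. Section~\ref{sec:snap} defines the snapshots, and Section~\ref{sec:pages} lays them out on disk. Section~\ref{sec:space} reduces the space to linear and proves the main theorem. Small blocks are treated in Section~\ref{sec:small}.

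\section{Ray Shooting: Maintaining the Bands}
\label{sec:bands}
Let $C$ and $D\ge40$ be sufficiently large constants, and let $\kappa=Cb\lambda^2$. Updates are gathered in memory and executed in \emph{rounds} of $b$ updates. \emph{Time $t$} means the end of round $t$.

\myparagraph{Base Tree.}
Let $n_u$ be the number of endpoints of live segments in the slab of $u$ when the subtree of $u$ was last built. If $n_u\le\kappa$, then $u$ is a leaf; otherwise its wall divides these endpoints evenly. The node stores the corresponding segments. It also stores a \emph{log} of the later updates that have reached $u$ and have an endpoint in its slab. The procedure below ensures that whenever the subtree of a child $v$ of $u$ is built, the log of $u$ is up to date and has at most $n_u/16$ entries. Hence
\begin{equation}\label{eq:balance}
n_u/4\le n_v\le 3n_u/4,
\end{equation}
and $\cT$ has height $O(\lambda)$.

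\myparagraph{Groups and Separators.}
Each node has a set of \emph{separators}, defined from the root down. The \emph{items} of $u$ are of two kinds: the live segments that belong to $u$, each of mass $1$, and the separators of the parent of $u$, each of mass $\kappa$. The \emph{key} of an item is its height on the left boundary of the slab. A node with an unbounded slab has no items.

The key axis is divided into intervals, and the items in one interval form a \emph{group}. A group is created with mass between $D\kappa$ and $3D\kappa$. At that moment we take the kind of item that has the larger total mass in the group. The median item of this kind becomes the separator of the group, and the other items of this kind are its upper and lower \emph{witnesses}. There is one exception: if the total mass of $u$ is below $D\kappa$, we create a single group without a separator. A separator stays until its group is destroyed. In particular it may be a deleted segment, and live segments may cross it.

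The \emph{wear} of a group is the total mass of the insertions and deletions applied to it since its creation. The group is \emph{worn} if its wear exceeds $D\kappa/8$. To \emph{replace} a worn group, we join it with adjacent groups, one at a time, until the mass is at least $D\kappa$ or no other group remains. We then cut the result greedily into new groups. The groups of $u$ are the leaves of a balanced binary search tree, the \emph{group tree} of $u$.

\myparagraph{Bands.}
Lemma~\ref{lem:spacing} will show that the separators of $u$ are disjoint inside its slab. They cut the slab into \emph{bands}. The \emph{zone} $Z(\alpha)$ of a band $\alpha$ is the open region formed by $\alpha$ and the band immediately above it, if there is one. When a separator bounding $\alpha$ or $Z(\alpha)$ changes, we regard $\alpha$ as destroyed and create a new band. The bands of $u$ are the leaves of a second balanced binary search tree, the \emph{band tree}. An internal node of this tree stores the separator between its two subtrees. Its zone is the union of the zones of its leaves.

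\myparagraph{Buffers.}
We attach the group tree and the band tree of $u$ below $u$. Together with $\cT$ they form one tree of height $O(\lambda)$, the \emph{directory}. Every directory node has a buffer of updates. \emph{Flushing} a node empties its buffer as follows.
\begin{itemize}
\item A node $u$ of $\cT$ logs an update if required. It passes the update to the children that the segment concerns and to the root of its band tree. If the segment belongs to $u$, it also passes the update to the root of its group tree.
\item An internal node of a group tree passes an update down according to its key. A leaf applies the update to its group.
\item An internal node of a band tree passes an update to each child whose zone the segment meets. A leaf discards the update.
\end{itemize}
A node is flushed only when the buffers of its ancestors are empty. A node of a group or band tree is flushed as soon as it holds more than $b$ updates. In addition, before such a node is created, destroyed or has its set of leaves changed, we flush it and its ancestors from the top down. In particular, a group is up to date whenever it takes part in a replacement.

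\myparagraph{Rounds.}
A round puts its updates into the buffer of the root and \emph{visits} the root. A visit to a node $u$ of $\cT$ has four steps.
\begin{enumerate}
\item Flush $u$.
\item Apply the changes among the separators of the parent directly to the groups of $u$. Replace worn groups until none remains.
\item Bring the band tree of $u$ into agreement with the new separators.
\item If the log of $u$ has more than $\max(n_u,\kappa)/16$ entries, discard the proper descendants of $u$ in $\cT$ and rebuild the subtree from the live segments and the separators of $u$, with empty buffers and logs. Otherwise visit each child that holds more than $b$ updates, and visit both children if the separators of $u$ have changed.
\end{enumerate}
Between rounds a buffer holds at most $b$ updates. During a round it holds $O(b\lambda)$, since all of them come from its own path. Thus a flush takes $O(1)$ I/Os. For large $C$, the buffers on a directory path hold at most $\kappa$ updates in total.

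Restructuring changes only nodes with empty buffers, and all ancestors of a band are empty when the band is created or flushed. Therefore the following invariant holds at all times $t$.
\begin{itemize}
\item[(I)] Suppose that a band $\alpha$ of $u$ was last created or flushed in round $\tau$. Then every update of rounds $\tau+1,\ldots,t$ whose segment concerns $u$ and meets $Z(\alpha)$ is in a buffer on the directory path to $\alpha$.
\end{itemize}

\begin{lemma}\label{lem:spacing}
At the end of every round, the following hold inside the slab of every node $u$.
\begin{itemize}
\item[(a)] The separators of $u$ are disjoint. Between two consecutive ones lie at least $2\kappa$ live segments that belong to $u$, or at least two separators of the parent. In both cases at least $2\kappa$ live segments spanning $u$ lie between them.
\item[(b)] The live segments that belong to $u$ and meet a given band lie in at most two groups, and there are $O(\kappa)$ of them.
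\item[(c)] A band of $u$ meets at most $d=7D+3$ bands of the parent.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on time and, for a fixed time, on the depth of $u$. When a separator $g$ is chosen, its witnesses on each side have mass at least $D\kappa/4-\kappa$. They are disjoint from $g$ and from each other, because they are items of the same kind at the same time. Since then, changes of mass at most $D\kappa/8$ have been applied to the group, and changes of mass at most $\kappa$ are still in buffers. So on each side of $g$, witnesses of mass at least $D\kappa/8-2\kappa\ge3\kappa$ are still items. Call them surviving.

We define a live segment $g^+$. If the witnesses belong to $u$, let $g^+$ be the highest surviving one. Otherwise let $g^+$ be a live segment that spans the parent and lies between the two highest surviving witnesses; it exists by induction. In both cases $g^+$ spans $u$, lies above $g$, and has its key in the interval of the group of $g$. Moreover, surviving witnesses of mass at least $2\kappa$ lie between $g$ and $g^+$. Define $g^-$ below $g$ symmetrically.

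Let $g$ and $f$ be the separators of adjacent groups, with $g$ in the lower one. The segments $g^+$ and $f^-$ are both live, so they are disjoint and ordered by their keys. Hence $g$, $g^+$, $f^-$, $f$ appear in this order throughout the slab. This proves the first two statements of (a), and the third follows by induction.

The band between $g$ and $f$ is enclosed between $g^-$ and $f^+$. An item that meets the band but neither $g^-$ nor $f^+$ thus has its key in one of the two groups. Their total mass is at most $2(3D+D/8+1)\kappa\le7D\kappa$. This proves (b). By (a) for the parent, each of $g^-$ and $f^+$ meets at most one separator of the parent. So the band meets at most $7D+2$ of these separators, which proves (c). The same argument with one group applies to the lowest and highest bands, and to a node without separators.
\end{proof}

\begin{lemma}\label{lem:cost}
A sequence of $m$ updates is processed in $O(m\lambda^2/b)$ I/Os, and this also bounds the number of changes to directory nodes. Bands are created or flushed $O(m\lambda/b)$ times.
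\end{lemma}
\begin{proof}
\emph{Replacements.} A group that is neither worn nor the only group of its node has mass at least $7D\kappa/8$. A replacement therefore absorbs at most two groups that are not worn. The mass of a worn group is at most $25$ times its wear. Hence a replacement creates and destroys at most $c_1W/(D\kappa)$ groups, where $W$ is the total wear of the worn groups involved and $c_1$ is an absolute constant.

Let $Y$ be the number of groups created or destroyed by all replacements. Each update causes wear $O(\lambda)$ directly, and each change of a separator causes wear $\kappa$ in each of two children. Thus
\[ Y\le \frac{c_1\,(O(m\lambda)+2\kappa Y)}{D\kappa}. \]
For $D\ge4c_1$ we get $Y=O(m\lambda/\kappa)$. Each of these changes affects $O(1)$ bands and causes $O(\lambda)$ flushes and other I/Os. The total is $O(m/b)$.

\emph{Overflowing buffers.} Let $s$ be updated in round $t$, and suppose that the update reaches $u$. The band tree of $u$ does not change before the update arrives, and each of its nodes is flushed before it changes. So the update passes only through nodes that are as they were at time $t-1$. At that time at least $2\kappa>b$ live spanning segments lay between any two consecutive separators. One of them is not updated in round $t$. It is disjoint from $s$, because $s$ is live just before or just after its update. Hence $s$ meets at most one separator, at most two bands, and the zones of at most three bands.

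The update thus passes through $O(\lambda)$ nodes of each of $O(\lambda)$ band trees and group trees, and it reaches $O(\lambda)$ bands. Every overflow moves more than $b$ updates. So there are $O(m\lambda^2/b)$ overflows, of which $O(m\lambda/b)$ occur at bands.

\emph{Rebuilding.} Suppose that the subtree of $u$ is rebuilt, and consider the values $n_v$ after the rebuilding. We claim that every node $v$ on the path to $u$ or in the new subtree has at most $n_v/\kappa$ separators. The root has none. If the claim holds for the parent $p$ of $v$, then $v$ has total mass at most $2n_p+n_p$, since a segment belonging to $v$ has an endpoint in the slab of $p$. A group with a separator has mass at least $D\kappa/2$. By~\eqref{eq:balance}, $v$ has at most $6n_p/(D\kappa)\le n_v/\kappa$ separators.

Each level of the new subtree therefore has $O(1+n_u/\kappa)$ nodes, groups and bands. It can be built by sorting in $O(\lambda(1+n_u/\kappa))$ I/Os. We charge this, and the cost of sorting the log, to the $\Omega(n_u+\kappa)$ entries of the old log. An update appears in $O(\lambda)$ logs and there are $O(\lambda)$ levels. So an update is charged $O(\lambda^3/\kappa)=O(\lambda/b)$ I/Os and $O(\lambda^2/\kappa)=O(1/b)$ new bands.
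\end{proof}

\section{Ray Shooting: Snapshots}
\label{sec:snap}
Queries do not use the directory. They use an acyclic \emph{search graph} $\cG$, whose nodes are never modified or freed. A node has at most two successors. If it has two, it chooses between them by comparing $q$ with a wall or a separator.

\myparagraph{Images.}
Each node $\nu$ of a band tree has a current \emph{image} in $\cG$, which stores a copy of the buffer of $\nu$. If $\nu$ is internal, its image tests the separator of $\nu$ and leads to the images of the children. If $\nu$ is a band, its image leads to the latest snapshot of that band. The \emph{source} of $\cG$ is the current image of the only band of the root.

\myparagraph{Snapshots.}
Let $\alpha$ be a band of $u$. The snapshot $(\alpha,t)$, taken at time $t$, is a node of $\cG$ that stores the slab of $u$, the \emph{stamp} $t$, and a list. The list contains the segments that are live at time $t$, meet $Z(\alpha)$, and belong to $u$. If $u$ is a leaf, it also contains the live segments with an endpoint in the slab, and the snapshot is a sink.

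If $u$ is internal, the snapshot tests the wall of $u$. For each child $v$ it leads to a chain of $O(\lambda)$ nodes that hold copies of the buffers on the path from the root of $\cT$ to $v$. The chain is followed by the band tree of $v$, pruned to the bands that meet $\alpha$. These bands are consecutive. We make new nodes, with copies of the buffers, only for the paths to the first and the last of them. For the subtrees between the two paths we use the current images. Thus a point $q\in\alpha$ is led to the latest snapshot, as of time $t$, of the band of $v$ that contains $q$.

The list has size $O(\kappa)$. By Lemma~\ref{lem:spacing}(b), it can be computed from at most three groups, the segments and log of $u$ if $u$ is a leaf, and the buffers on the paths to them. A snapshot therefore takes $O(\lambda)$ I/Os and $O(\lambda)$ new nodes. Any path in $\cG$ has $O(\lambda^2)$ nodes, of which $O(\lambda)$ are snapshots.

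\myparagraph{Schedule.}
Let $P(t)$ consist of $t$ and the numbers obtained from $t$ by repeatedly clearing the lowest $1$-bit. Then $|P(t)|\le\lambda+2$, and $\tau\in P(t)$ implies $P(\tau)\subseteq P(t)$. At time $t$ we take a new snapshot of
\begin{itemize}
\item every band that was created or flushed in round $t$, and
\item every other existing band whose latest stamp is not in $P(t)$.
\end{itemize}
The bands of the second type are found from lists kept for each stamp and depth. We process the affected nodes of $\cT$ by decreasing depth. In each node we first take the snapshots. We then renew, from the bottom up, the images of the band tree nodes that changed in this round or lie above a changed node or a new snapshot.

If $\tau\in P(t-1)\setminus P(t)$, then the lowest $1$-bit of $t$ is higher than that of $\tau$. So each creation or flush of a band accounts for $O(\lambda)$ snapshots. By Lemma~\ref{lem:cost}, $m$ updates cause $O(m\lambda^2/b)$ snapshots. Including the images, they create $O(m\lambda^3/b)$ nodes of $\cG$, in the same number of I/Os.

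\myparagraph{Queries.}
A query follows the path of $q$ from the source to a sink. It \emph{collects} the updates stored on this path and those of the unfinished round, and removes duplicates. There are $O(b\lambda^2)$ of them. We choose $C$ so that their number plus $k$ is at most $\kappa$.

Let $(\alpha_0,\tau_0),\ldots,(\alpha_h,\tau_h)$ be the snapshots on the path, where $\alpha_i$ is a band of $u_i$. Then $\tau_0\ge\cdots\ge\tau_h$. Some of these nodes and bands may have been destroyed by now. For a segment $s$ above $q$, let $i(s)$ be the first index such that $s$ spans $u_{i(s)}$, or $h$ if there is none. We regard $s$ as present if it is in the list of snapshot $i(s)$, and then apply to it, in order, the collected updates made after time $\tau_{i(s)}$. We report the $k$ lowest segments above $q$ that end up present.

\begin{lemma}\label{lem:correct}
The reported segments and their labels are correct.
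\end{lemma}
\begin{proof}
Let $J$ be the vertical segment from $q$ up to the $k$-th live segment above $q$, or the whole upward ray if there is no such segment. We show by induction on $i$ that
\begin{itemize}
\item[(i)] $J\subseteq Z(\alpha_i)$, and
\item[(ii)] every update after time $\tau_i$ whose segment meets $J$ and concerns $u_i$ is collected.
\end{itemize}
For $i=0$ the zone is the plane, and (ii) follows from (I).

Assume both statements for $i<h$, and consider the directory at time $\tau_i$. At that time $u_{i+1}$ was a child of $u_i$, the band $\alpha_{i+1}$ existed, and its latest stamp was $\tau_{i+1}$. By (i), $J$ met at most one separator of $u_i$. A segment that was live then, belongs to $u_{i+1}$ and meets $J$ is either live now or has been updated since. There are at most $k$ segments of the first type. By (ii), each segment of the second type has a collected update. So there are at most $\kappa$ such segments. By Lemma~\ref{lem:spacing}(a), $J$ cannot have met two separators of $u_{i+1}$. Since $q\in\alpha_{i+1}$, this gives $J\subseteq Z(\alpha_{i+1})$.

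Now take an update after time $\tau_{i+1}$ whose segment meets $J$ and concerns $u_{i+1}$. The segment also concerns $u_i$. If the update came after time $\tau_i$, it is collected by (ii). Otherwise, by (I), at time $\tau_i$ it was in a buffer on the directory path to $\alpha_{i+1}$. All these buffers are copied on the query path between the two snapshots. This completes the induction.

Let $s$ be any segment that meets $J$. It belongs to $u_{i(s)}$, or else $i(s)=h$ and it has an endpoint in the slab of $u_h$. By (i), it is listed in snapshot $i(s)$ exactly when it was live at time $\tau_{i(s)}$. By (ii), all its later updates are collected. So its computed state is correct. Segments that pass above $J$ do not affect the answer.
\end{proof}

\section{Faster Queries}
\label{sec:pages}
It remains to traverse a path of $\cG$ with few I/Os. The \emph{weight} $w(\xi)$ of a node $\xi$ is the number of paths from $\xi$ to sinks. It is computed once, when $\xi$ is created, from the weights of the successors.

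\begin{lemma}\label{lem:paths}
Every node of $\cG$ has weight $N^{O(1)}$.
\end{lemma}
\begin{proof}
Let $\xi$ be created at time $t$. The first snapshots reached from $\xi$ were the latest ones at that time, so their stamps are in $P(t)$. The same holds for each of them with its own stamp in place of $t$. Since $P(\tau)\subseteq P(t)$ for $\tau\in P(t)$, all snapshots reachable from $\xi$ have stamps in $P(t)$.

The part of $\cG$ between a node and the next snapshots is a tree. So a path from $\xi$ to a sink is determined by its sequence of snapshots $(\alpha_0,\tau_0),\ldots,(\alpha_h,\tau_h)$, where $h=O(\lambda)$. The stamps form a non-increasing sequence over a set of at most $\lambda+2$ values. There are $2^{O(\lambda)}$ such sequences. Fix one, and fix $\alpha_h$, which is one of the $N^{O(1)}$ bands ever created. Given $\alpha_{i+1}$, the band $\alpha_i$ is one of the bands of the parent that met $\alpha_{i+1}$ at time $\tau_i$. By Lemma~\ref{lem:spacing}(c) there are at most $d$ choices. The number of paths is at most $2^{O(\lambda)}\cdot N^{O(1)}\cdot d^{O(\lambda)}=N^{O(1)}$.
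\end{proof}

\myparagraph{Pages.}
The \emph{page} of $\xi$ contains a copy of every node $\eta$ that is reachable from $\xi$ and satisfies $w(\eta)>w(\xi)/r$. The copy includes the weight of $\eta$ and the addresses of the pages of its successors.

Weights do not increase along edges, so the page is the union of the maximal paths from $\xi$ that stay in it. Each of these paths extends to more than $w(\xi)/r$ paths to sinks, and different ones have different extensions. Hence there are fewer than $r$ of them. One path stores $O(\lambda\kappa+\lambda^2b)=O(b\lambda^3)$ words. So a page has $O(rb\lambda^3)=O(B)$ words.

Every node other than $\xi$ in the page of $\xi$ also lies in the page of a successor of $\xi$. We can therefore build the page in $O(1)$ I/Os when $\xi$ is created.

A query reads the page of the source and follows its path until it leaves the page. It then reads the page of the node reached, and so on. Each new page divides the weight by at least $r$. All data on the path fits into $O(1)$ blocks and is kept in memory. Since the structure cannot occupy more blocks than it writes, we obtain the following.

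\begin{lemma}\label{lem:basic}
Let $rb\lambda^3=O(B)$. The basic structure processes $m\le N$ updates in $O(1+m\lambda^3/b)$ I/Os and occupies $O(1+m\lambda^3/b)$ blocks. It reports the $b\lambda^2$ lowest live segments above a query point in $O(1+\log_r N)$ I/Os in the worst case.
\end{lemma}

\section{Saving Space}
\label{sec:space}
To reach linear space, we put only a small fraction of the segments into basic structures. Representing blocks of an interval tree by their longest segments is an idea from~\cite{BJM94,GK09}. Ranking a set that only undergoes deletions is used for the same purpose in~\cite{CN15}. The additional difficulty here is that a deletion cannot afford to look up its segment.

We work in phases. Suppose that a phase starts with $n$ segments and that $B\ge\log^8 n$. We may assume that $n$ exceeds $B$ and any fixed constant, and that $\eps\le1/8$. Let $N=n^2$ and
\[ r=\lceil B^{\eps/4}\rceil,\qquad b=\Bigl\lceil\frac{B}{r\lambda^3}\Bigr\rceil,\qquad b_0=\Bigl\lceil\frac{B}{r^3\lambda^7}\Bigr\rceil,\qquad z=r\lambda^6. \]
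Since $r^3\lambda^7=O(B)$, rounding changes these values only by constant factors. By Lemma~\ref{lem:basic}, a basic structure answers queries in $O(\log_B n)$ I/Os and uses $O(z/B)$ I/Os and $O(z)$ words per update.

The phase lasts for $\lceil n/(rz)\rceil$ updates. Segments inserted during the phase are kept in a basic structure of their own. The other segments are \emph{old}; the serial number tells which case applies to a deletion. It remains to handle queries and deletions on old segments.

\myparagraph{Bundles.}
We give the old segments \emph{ranks} $1,\ldots,n$ that increase upward along every vertical line. Arge, Vengroff and Vitter~\cite[Lemma 3]{AVV07} compute such an order in $O((n/B)\log_{M/B}n)$ I/Os.\footnote{Their method finds the segments directly above and below each endpoint and then topologically sorts a planar graph of size $O(n)$. The first step can be done one level of a binary segment tree at a time, by batched binary search. This needs only linear working space and takes $O((n/B)\log^2 n)$ I/Os, which is the bound we use.}

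We build a static tree on the endpoints, with degree $\Theta(r)$, with $\Theta(B)$ endpoints per leaf, and of height $H=O(\log_B n)$. Each old segment is assigned to the lowest node whose slab contains it. The segments of a leaf form one \emph{bundle}. The segments of an internal node are sorted by rank and cut into bundles of $B$ segments; the last bundle may be smaller or empty. We divide $[0,n+1]$ into intervals, one for each bundle of the node, so that each interval contains the ranks in its bundle. There are $O(n/B)$ bundles in total.

Given a rank and a root-to-leaf path, we can find the bundles on the path whose intervals contain that rank in $O(\log_B n)$ I/Os. For this, each internal node stores the sorted interval boundaries of its entire subtree. Each entry points to its bundle in the node and to its predecessor in each child, and the root has a B-tree on its entries. This takes $O(rHn/B)=O(n)$ words.

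\myparagraph{Winners.}
A deleted segment stays in its bundle until the bundle is \emph{purged}. We will ensure that a bundle stores at most $k_0=O(r\lambda b_0)$ deleted segments.

Consider a bundle of an internal node $v$. For each child of $v$ we form three ordered classes of segments stored in the bundle:
\begin{itemize}
\item those that span the child, ordered by rank;
\item those with the left endpoint in the child, leftmost endpoint first;
\item those with the right endpoint in the child, rightmost endpoint first.
\end{itemize}
The first $k_0+1$ segments of each class are \emph{winners}. Leaf bundles have no winners. The endpoints of a segment assigned to $v$ lie in different children. So if a stored non-winner crosses a vertical line, then $k_0+1$ winners of one of its classes cross that line too. This gives the following property.
\begin{itemize}
\item[(W)] If a bundle of an internal node stores a non-winner that crosses a vertical line, then it has an undeleted winner that crosses the same line.
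\end{itemize}

Let $X$ consist of the undeleted winners and the deleted non-winners that are still stored. The winners in $X$ are labeled with their ranks; the other members have no label. All members of $X$ are old, so they are disjoint. We keep $X$ in two basic structures, one of them reflected so that it reports segments below $q$. Initially $|X|=O(rk_0n/B)=O(n/z)$.

\myparagraph{Deletions.}
To delete an old segment we toggle it in $X$. This is the correct action whether or not it is a winner. We also send the deletion toward its bundle, as follows.

A \emph{run} consists of the segments of one bundle that have their left endpoints in the same child; a leaf bundle is a single run. Runs of the same node and child cross a common wall and occupy disjoint intervals on it. Hence there is a static binary decision tree of depth $O(\lambda)$ that maps an old segment to its run. It first finds the node and the child from the endpoints, and then searches on the wall. This tree has $O(rn/B)$ nodes. We give each node a buffer for $b_0$ deletions, which takes $O(rb_0n/B)=O(n)$ words. A deletion enters at the root, and an internal node is flushed when its buffer overflows.

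When the buffer of a run overflows, we purge its bundle. We extract all deletions of this bundle from the paths to its $O(r)$ runs, remove those segments, and recompute the winners. The deleted non-winners are toggled out of $X$, and the new winners are toggled in.

Every deleted segment still stored in a bundle is in one of $O(r\lambda)$ buffers, which gives the promised bound $k_0$. A surviving winner remains a winner, and a removed segment is replaced by at most one new winner in each of its $O(r)$ classes. So a deletion causes $O(r)$ toggles in total. A purge takes $O(r\lambda)$ further I/Os and removes more than $b_0$ segments.

\myparagraph{Queries.}
Let $s^-$ and $s^+$ be the nearest undeleted winners below and above $q$, with ranks $\rho^-$ and $\rho^+$. If one of them does not exist, its rank is taken to be $0$ or $n+1$, respectively. Let $I$ be the open interval between them on the vertical line through $q$. On the root-to-leaf path of $q$, \emph{select} the leaf bundle and the bundles whose intervals contain $\rho^-$ or $\rho^+$. At most $2H+1$ bundles are selected.

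Every stored non-winner that meets $I$ is in a selected bundle. Indeed, it is assigned to a node on the path, and its rank lies strictly between $\rho^-$ and $\rho^+$. If its bundle were not selected, all ranks in the bundle would lie strictly between $\rho^-$ and $\rho^+$. By (W), an undeleted winner would then meet $I$, which is impossible.

It follows that at most $(2H+1)k_0=O(r\lambda^2b_0)$ members of $X$ meet $I$. This is less than $k=b\lambda^2$, because $b/b_0=\Omega(r^2\lambda^4)$. One query to each of the two structures for $X$ therefore returns all members that meet $I$, together with $s^-$ and $s^+$. We recognize the latter as the nearest labeled segments.

We then find and read the selected bundles. The first undeleted old segment above $q$ is the lowest among $s^+$ and those non-winners of the selected bundles that meet $I$ above $q$ and were not returned. Finally we compare it with the answer among the segments inserted in this phase. The query takes $O(\log_B n)$ I/Os.

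\myparagraph{Summing up.}
During a phase the basic structures receive $O(n/z)$ updates, so they occupy $O(n)$ words. One update costs $O(rz/B)$ amortized I/Os in the basic structures. It costs $O(r\lambda/b_0)=O(r^4\lambda^8/B)$ in the decision tree and the purges.

To start a phase we compute the current set from a log of the previous phase, rank it, and build everything above. This takes $O(r\lambda^2n/B)$ I/Os, which is $O(r^3\lambda^8/B)$ per update. The total is $O(r^4\lambda^8/B)=O(\log^8 n/B^{1-\eps})$.

If $\eps<1/8$, this is $O(\log n/B^{1/8-\eps})=O(\log_B n)$, since $\log^7 n\le B^{7/8}$. If $B\ge\log^{16/\eps}n$, we run the structure with $\eps/2$ and use $\log^8 n\le B^{\eps/2}$. This proves the main result.

\begin{theorem}\label{thm:main}
Let $\eps>0$ be a constant and let $B\ge\log^8 n$. A dynamic set of $n$ non-crossing segments can be maintained deterministically in $O(n)$ words so that a vertical ray shooting query takes $O(\log_B n)$ I/Os in the worst case, and an insertion or deletion takes $O(\log^8 n/B^{1-\eps})$ amortized I/Os. In particular, the update cost can be made $O(\log_B n)$ for every $B\ge\log^8 n$, and $O(1/B^{1-\eps})$ for every $B\ge\log^{16/\eps}n$.
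\end{theorem}

\section{Small Block Size}
\label{sec:small}
Now let $B<\log^8 n$. We give up buffering and turn each page into a small static search structure. Which of the two variants is used is decided at the start of each phase.

\myparagraph{Basic Structure.}
Set $b=1$ and $r=\lambda$, report only the first segment above $q$, and flush every non-empty buffer in every round. The condition $rb\lambda^3=O(B)$ served only to fit objects into $O(1)$ blocks. Without it, each update takes $\lambda^{O(1)}$ amortized I/Os and words, and a page has $\lambda^{O(1)}$ words.

A query now collects no updates. By the proof of Lemma~\ref{lem:correct}, its answer is the lowest segment above $q$ in the lists on its path. So from each page we need only the lowest such segment in that page and the node at which the path leaves the page.

Draw vertical lines through all walls, endpoints and crossings of the segments and separators in the page. Together with these segments, the lines divide the plane into $\lambda^{O(1)}$ cells. Both pieces of information are constant in each cell, and we precompute them. One B-tree search finds the strip of $q$, and a second finds its cell. A page thus costs $O(\log_B\lambda)$ I/Os, and a query costs $O(\log_\lambda N\cdot\log_B\lambda)=O(\log_B N)$.

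\myparagraph{Space.}
Let $z=\lambda^{O(1)}$ bound the number of words used per update. We repeat Section~\ref{sec:space} with $r=\lambda$, with bundles and leaves of size $\Theta(rz\lambda^8)$, and with $k_0=0$. Every deletion purges its bundle at once, so bundles contain no deleted segments and $X$ is the set of winners. The basic structures again receive $O(n/z)$ updates per phase, and the total space is $O(n)$.

Each bundle is stored in the static structure of Arge, Danner and Teh~\cite{ADT03}. For $K$ segments it uses $O(K)$ space, answers ray shooting queries in $O(\log_B K)$ I/Os, and can be built in $O(K\log_B K)$ I/Os. We rebuild it at each purge. The answer among the old segments is the lowest of $s^+$ and the answers from the selected bundles. The tree has height $O(\log_\lambda n)$. In each node, finding the child and querying the selected bundles takes $O(\log_B\lambda)$ I/Os. All amortized update costs are $\lambda^{O(1)}$.

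\begin{theorem}\label{thm:small}
Let $2\le B<\log^8 n$. A dynamic set of $n$ non-crossing segments can be maintained deterministically in $O(n)$ words so that a vertical ray shooting query takes $O(\log_B n)$ I/Os in the worst case, and an update takes $\log^{O(1)}n$ amortized I/Os.
\end{theorem}

\end{document}
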